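# Why Is Best-Value Pricing Optimal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergemann, Bonatti, and Wu (2025) show that a managed advertising campaign with efficient steering and best-value pricing (i) maximizes the revenue of a digital platform and (ii) gives the advertisers the gross profit of an integrated monopolist. We give a short proof of their theorem that treats one consumer at a time.

In any campaign, a consumer on the platform pays at most the smaller of her value for her favorite product and its posted price. This one inequality both solves the integrated problem and rules out price deviations by advertisers. The argument needs no calculus and no restriction to symmetric prices, and it extends to correlated values.

## 1 Introduction

### 1.1 Motivation

Advertisers increasingly hand a budget to a digital platform and let it decide which consumers see which offers. They also keep selling through their own stores, at prices the platform does not control. A platform that designs such a *managed campaign* must therefore anticipate both whether firms will join and what they will charge elsewhere.

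Bergemann, Bonatti, and Wu (2025), henceforth BBW, solve this design problem. Their main result (their Theorem 3) says that the platform should show each consumer her favorite product, priced to match the best deal she could find on her own. This campaign maximizes the platform's revenue, and the industry earns as much as if it had a single owner. The purpose of this paper is to give a simpler proof.

### 1.2 Results

We begin with two observations about a single on-platform consumer (Proposition 1). The first is a *ceiling* on her payment, which depends on only one posted price, that of her favorite firm. The second is a *floor* on her demand for a firm that does not advertise. Both hold in every campaign, and best-value pricing meets both. Taking expectations proves the theorem of BBW (Theorem 1). The comparison class includes every equilibrium of every campaign, whether asymmetric, mixed, or with partial participation.

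We then recover, by the same consumer-level reasoning, their finding that the optimal campaign raises prices and lowers welfare relative to an auction (Theorem 2). The proof of Theorem 1 is independent of this part.

### 1.3 Related Literature

The model, the mechanism, and both theorems are due to BBW, and theirs is the only earlier proof we know. Our numbering and comparisons refer to their arXiv version. The division of consumers into shoppers and loyals follows Varian (1980).

We keep BBW's overall plan, which is to maximize joint profit and hold each firm to its lowest possible outside option. Bergemann and Bonatti (2024, Proposition 4) follow the same plan in a model with quality menus. It is familiar from contracting with externalities, as in Jehiel, Moldovanu, and Stacchetti (1996) and Segal (1999). We also borrow the reservation utility (1) from BBW's analysis of auctions, and the floor formalizes their discussion of the outside option.

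The simplification comes from the ceiling. BBW write one formula for a firm's profit after a price cut and another, with five integrals, for its profit after a price increase. They compare each with the profit of an integrated firm whose posted prices are taken to be identical. The ceiling replaces both formulas and the distinction between them. Because it holds in every campaign and at every price profile, it also proves that the integrated firm cannot gain from unequal prices, a step their argument leaves implicit.

For the price comparison, BBW appeal to Topkis (1978). We use an elementary instance of the same idea and prove it where it is needed.

## 2 Model

**Payoffs and Information.** Each of $J\ge1$ firms sells one product at zero cost. Consumers have unit demand and total mass one. A consumer's values $v=(v_1,\dots,v_J)$ are independent draws from a distribution $F$ with density $f$ on $[\underline v,\bar v]\subset\mathbb R_+$. Buying product $j$ at price $p$ gives her $v_j-p$, and buying nothing gives her zero. The platform observes $v$. All prices are nonnegative.

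Let $m_j=\max_{k\ne j}v_k$, with $m_j=0$ if $J=1$. A consumer *favors* firm $j$ if $v_j>m_j$. We discard the null set of consumers with a zero value or two equal values, so every consumer favors exactly one firm.

**Off-platform Consumers.** Each firm $j$ posts a price $\bar p_j$. It has a mass $(1-\lambda)/J$ of *loyals* who consider no other firm, where $\lambda\in[0,1]$. At posted price $p$, they bring it the revenue

$$R(p)=\frac{1-\lambda}{J}\,p\,(1-F(p)).$$

**On-platform Consumers.** The remaining mass $\lambda$ are *shoppers*. A shopper sees all posted prices and at most one personalized sponsored offer, and she chooses optimally. Writing $x_+=\max(x,0)$, her reservation utility without the sponsored offer is

$$u=\max_k\,(v_k-\bar p_k)_+ .\tag{1}$$

As in BBW, indifference is resolved in favor of the sponsored offer. She therefore takes it if and only if it leaves her at least $u$.

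## 3 Managed Advertising Campaigns

### 3.1 Managed Campaigns: Mechanism

A *campaign* consists of fees $T_j\ge0$, a steering policy, and a pricing policy. The timing is as follows.

1. The platform announces a campaign.
2. The firms simultaneously choose whether to participate and which price to post. Participants pay their fees.
3. For each shopper, the steering policy picks a participating firm, if there is one, and the pricing policy sets the price of its sponsored offer. Both policies are arbitrary measurable functions of $v$, the participation decisions, and the posted prices.

A firm's *gross profit* is its sales revenue on both channels, and its payoff is gross profit less any fee paid. The platform's revenue is the sum of the fees paid. The *integrated profit* is the supremum of total gross profit over all campaigns, participation decisions, and posted prices, with no regard to the firms' incentives.

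**Definition 1 (Best-Value Campaign).** *The platform sponsors the participating firm $j$ with the highest value $v_j$ (efficient steering), at the best-value price*

$$\Big(\min\big\{v_j,\ \bar p_j,\ \min_{k\ne j}(v_j-v_k+\bar p_k)\big\}\Big)_+=(v_j-u)_+ .\tag{2}$$

The left-hand side is BBW's definition. The equality holds because the terms in the minimum are $v_j$ minus the numbers $0,\ v_1-\bar p_1,\dots,v_J-\bar p_J$, the largest of which is $u$.

### 3.2 Managed Campaigns: Equilibrium and Optimality

We first determine what any campaign can do with a single shopper.

**Proposition 1 (Ceiling and Floor).** *Fix the participation decisions, the posted prices, a firm $j$, and a shopper.*

1. *Suppose she favors $j$. In any campaign, she pays at most $\min(v_j,\bar p_j)$, whichever product she buys. In the best-value campaign with all firms participating, she buys from $j$, and she pays exactly this amount if $\bar p_j=\min_k\bar p_k$.*
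2. *Suppose $j$ does not participate. In any campaign, she buys from $j$ if $v_j-\bar p_j>m_j$. In the best-value campaign with all other firms participating, she buys from $j$ only if $v_j-\bar p_j\ge m_j$.*

**Proof of Proposition 1.** (1.) Her purchase is worth at most $v_j$, and she can secure the utility $(v_j-\bar p_j)_+$. So she pays at most

$$v_j-(v_j-\bar p_j)_+=\min(v_j,\bar p_j).$$

Since $u\le v_j$, the best-value campaign offers her product $j$ at price $v_j-u$, and she accepts. If $\bar p_j$ is the lowest posted price, then $u=(v_j-\bar p_j)_+$, which gives equality.

(2.) Neither another product nor abstaining can give her more than $m_j$, which proves the first claim. Now suppose she buys from $j$ in the best-value campaign, so that $u=v_j-\bar p_j$. If $u<m_j$, she would have been offered the best rival product at price $m_j-u$, and she would have accepted. Hence $u\ge m_j$. ∎

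Averaging the ceiling and the floor over shoppers, and adding the loyals, gives two benchmarks:

$$\Pi(p)=R(p)+\lambda\,\mathbb E\big[\min(v_j,p)\,\mathbf 1\{v_j>m_j\}\big],\tag{3}$$

$$\Pi_O=\max_{p\ge0}\Big\{R(p)+\lambda\,\mathbb E\big[\,p\,\mathbf 1\{v_j-p>m_j\}\big]\Big\}.\tag{4}$$

By symmetry, neither depends on $j$. Both functions of $p$ are continuous, and constant for $p\ge\bar v$, so both attain their maxima. We write $\Pi^*=\max_p\Pi(p)$. In BBW's notation, $J\,\Pi$ is the collusive profit $\Pi_C$, and $\Pi_O$ is the outside option.

**Theorem 1 (Optimal Managed Campaign; BBW, Theorem 3).** *Let $p^*$ maximize $\Pi$. The fee $T=\Pi^*-\Pi_O$ is nonnegative, and the best-value campaign with this fee has an equilibrium in which all firms participate and post $p^*$. In this equilibrium:*

1. *the platform's revenue $JT$ is at least its expected revenue in any equilibrium, pure or mixed, of any campaign;*
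2. *total gross profit is $J\,\Pi^*$, which is the integrated profit.*

The Appendix derives the theorem from Proposition 1. The idea is that the ceiling splits the integrated problem into $J$ copies of the problem of maximizing $\Pi$, one for each posted price. Best-value pricing then assigns one copy to each firm, because a participant sells to the shoppers who favor it and to no others.

The proof never computes the profit from a participant's price deviation. That profit is needed only for BBW's pricing equation (their Theorem 2), and (2) supplies it without cases. Suppose all firms participate, firm $j$ posts $p$, and its rivals post $q$. A shopper who favors $j$ pays

$$v_j-u=\min(p,y),\qquad y=v_j-(m_j-q)_+ .$$

Here $y-q=\min(v_j-q,\,v_j-m_j)$ has the sign of $v_j-q$. Her payment is thus 1-Lipschitz in $p$, with slope $\mathbf 1\{v_j>q\}$ at $p=q$ almost surely. Taking expectations, any symmetric equilibrium price $q\in(\underline v,\bar v)$ at which $f$ is continuous satisfies

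$$(1-\lambda)\big(1-F(q)-qf(q)\big)+\lambda\big(1-F(q)^J\big)=0 .$$

### 3.3 Comparing Advertising Mechanisms

BBW's benchmark is the *data-augmented auction*. Firms first post prices. Then, observing these prices and a shopper's values, each firm submits a bid and a sponsored price. A second-price auction allocates the slot, with ties going to the firm with the higher value.

In the bidding equilibrium that BBW study, firm $k$ both bids and advertises

$$b_k=(v_k-u)_+ .\tag{5}$$

We take this bidding rule as the benchmark and verify in the Appendix that it is an equilibrium.

Under both mechanisms, a posted price above $\bar v$ is equivalent to $\bar v$, so we confine posted prices to $[0,\bar v]$. Let $p_B$ be the highest symmetric equilibrium price under the auction. Let $p_V$ be the highest symmetric equilibrium price, with full participation, under the campaign of Theorem 1. Let $p_M$ maximize $p(1-F(p))$.

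**Theorem 2 (Prices and Welfare; BBW, Theorem 4).** *The price $p_V$ is the largest maximizer of $\Pi$, and*

$$p_M\le p_B\le p_V .$$

*Consumer surplus and total welfare are weakly lower under the campaign at $p_V$ than under the auction at $p_B$.*

At a common posted price $p$, a firm keeps $\min(p,v_j)$ from a shopper who favors it under the campaign. Under the auction, it keeps only $\min(p,v_j-m_j)$. A higher posted price therefore pays off on more shoppers under the campaign.

## 4 Extensions and Robustness

### 4.1 Correlated Values

Proposition 1 concerns one shopper and does not involve the distribution of values. The proofs of Theorems 1 and 2 use only that firms are symmetric, that values are almost surely distinct, and that $v_j$ and $v_j-m_j$ have no atoms. Both theorems therefore hold, with the same proofs, whenever $v$ has a permutation-invariant joint density on $[\underline v,\bar v]^J$ with marginal distribution $F$.

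### 4.2 Platform Revenue Models

The upper bound on revenue does not use the form of the fees. It requires only that a firm that stays out is neither charged nor sponsored. Hence commissions, per-sale charges, and auctions with entry fees cannot raise more than $J(\Pi^*-\Pi_O)$ from the firms.

## 5 Conclusion

A shopper can always buy her favorite product at its posted price, and this caps the industry's profit. A firm can always stay out and compete against rivals who charge at least zero, and this protects its own profit. The platform can collect no more than the difference. Best-value pricing is optimal because it attains the cap when all firms join and leaves a firm that stays out no more than its guarantee.

## A Appendix

**Proof of Theorem 1.** If $v_j-p>m_j$, then $v_j>m_j$ and $\min(v_j,p)=p$. So the maximand in (4) is at most $\Pi(p)$, and $T\ge0$.

*Upper bounds.* Consider any campaign. By part (1.) of Proposition 1, for all participation decisions and posted prices,

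$$\text{total gross profit}\ \le\ \sum_{j}\Pi(\bar p_j)\ \le\ J\,\Pi^* .\tag{6}$$

By part (2.), a firm that stays out and posts a maximizer of (4) earns at least $\Pi_O$, whatever its rivals do. Each firm's expected payoff in any equilibrium is therefore at least $\Pi_O$. The platform receives total gross profit less the firms' payoffs, so its expected revenue is at most $J\,\Pi^*-J\,\Pi_O=JT$.

*Attainment.* Consider the best-value campaign with fee $T$, and let the rivals of firm $j$ participate and post $p^*$.

If $j$ participates and posts $p$, then by part (1.) it sells to exactly the shoppers who favor it. Its payoff is at most $\Pi(p)-T\le\Pi_O$, with equality throughout at $p=p^*$.

If $j$ stays out and posts $p$, then by part (2.) its payoff is the maximand in (4), since the event $v_j-p=m_j$ is null. This is again at most $\Pi_O$.

Participating and posting $p^*$ is thus an equilibrium. It yields total gross profit $J\,\Pi^*$ and platform revenue $JT$, so it attains both upper bounds. ∎

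**Proof of Theorem 2.** *The campaign.* Every maximizer of $\Pi$ is an equilibrium price by Theorem 1. Suppose all firms participate and post a price $q$ above the largest maximizer. By part (1.) of Proposition 1, a firm that cuts its price to that maximizer raises its gross profit from $\Pi(q)$ to $\Pi^*>\Pi(q)$. Hence $p_V$ is the largest maximizer of $\Pi$.

*The auction.* Fix a shopper. Let the rivals of firm $k$ follow (5), and let $\beta$ be their highest bid (zero if $J=1$). The shopper never pays more than $b_k$ for product $k$, so by winning, firm $k$ earns at most $b_k-\beta$. If it loses and $\beta>0$, she takes the winner's offer and $k$ earns zero. If it loses and $\beta=0$, it earns at most $b_k$. Thus it never earns more than $(b_k-\beta)_+$.

Under (5), the favorite firm $j$ wins and sells at $b_j=v_j-u$, and the others earn zero. Every firm attains its bound, so (5) is an equilibrium. The winner earns

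$$v_j-u-(m_j-u)_+=v_j-\max(u,m_j)=\min(\bar p_j,\ v_j-m_j).$$

The last step uses $\max(u,m_j)=\max(v_j-\bar p_j,\,m_j)$, which holds because $0$ and all $v_k-\bar p_k$ with $k\ne j$ are at most $m_j$. Whatever its rivals post, a firm that posts $p$ therefore earns

$$\Pi_B(p)=R(p)+\lambda\,\mathbb E\big[\min(p,\,v_j-m_j)\,\mathbf 1\{v_j>m_j\}\big].$$

Hence $p_B$ is the largest maximizer of the continuous function $\Pi_B$.

*Prices.* For $x\le y$, the function $p\mapsto\min(p,y)-\min(p,x)$ is nondecreasing. So $\Pi_B-R$ and $\Pi-\Pi_B$ are nondecreasing. Adding a nondecreasing function $h$ to a function $g$ cannot lower the largest maximizer: if $z$ maximizes $g$, then $g(p)+h(p)\le g(z)+h(z)$ for all $p\le z$. Since $p_M$ maximizes $R$, two applications give $p_M\le p_B\le p_V$.

*Welfare.* At a common posted price $p$, the two mechanisms lead to the same purchases. Each shopper buys her favorite product $j$ at $\min(v_j,p)$, and each loyal buys when her value exceeds $p$. Every consumer's utility, and the value of what she buys, is nonincreasing in $p$. The welfare claims follow from $p_B\le p_V$. ∎
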